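\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{C}_{L}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Convex sublattices: short proofs]{Completeness and selection for convex sublattices: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CL(T)$ be the set of nonempty convex sublattices of a lattice $T$, with
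the bi-domination order. Duffus, Laflamme, Pouzet and Woodrow proved that
$\CL(T)$ is complete exactly when $T$ is complete and contains no copy of
$\Pw$. They also proved that the lattice of initial segments of a poset $P$
has the selection property, or the fixed point property, for convex
sublattices exactly when all antichains of $P$ are finite. We give short,
self-contained proofs of these theorems. The first comes from one application
of Zorn's lemma. The second originally rested on a structure theorem for
posets with no infinite antichain. Here it comes from a single rule: select
the initial segment whose set of maximal elements is lexicographically
largest. As a complement, we prove the conjecture of the same authors that the
completeness of $\CL(T)$ implies the fixed point property for convex
sublattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a poset. For nonempty $X,Y\subseteq P$, write $X\leq Y$ when each
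element of $X$ has an upper bound in $Y$ and each element of $Y$ has a lower
bound in $X$. This is the \emph{bi-domination} preorder, used by Walker
\cite{walker} to study multivalued maps. If $f$ assigns a nonempty subset of
$P$ to each element of $P$, we call $x$ a \emph{fixed point} of $f$ when
$x\in f(x)$.

For a lattice $T$, bi-domination is an order on the set $\CL(T)$ of nonempty
convex sublattices of $T$. Duffus, Laflamme, Pouzet and Woodrow \cite{DLPW}
determined when this order is complete.

\begin{maintheorem}\label{thm:1}
For every lattice $T$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item the poset $\CL(T)$ is a complete lattice;
\item all lattice quotients of retracts of $T$ are complete;
\item $T$ is complete and there is no order embedding of the power set $\Pw$
into $T$.
\end{enumerate}
\end{maintheorem}

Their motivation was the \emph{fixed point property for convex sublattices}
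(CLFPP), which asks that each order preserving $f:T\to\CL(T)$ have a fixed
point. A companion is the \emph{selection property for convex sublattices}
(CLSP), which asks for an order preserving $\varphi:\CL(T)\to T$ with
$\varphi(S)\in S$ for all $S$. For the lattice $\mathcal I(P)$ of initial
segments of a poset $P$, they settled both.

\begin{maintheorem}\label{thm:2}
For every poset $P$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\mathcal I(P)$ has CLSP;
\item $\mathcal I(P)$ has CLFPP;
\item $\CL(\mathcal I(P))$ is a complete lattice;
\item all antichains of $P$ are finite.
\end{enumerate}
\end{maintheorem}

Our purpose is to give simpler proofs of these theorems. Each has one
substantial implication.

In Main Theorem \ref{thm:1} it is $(iii)\Rightarrow(i)$. The proof in
\cite{DLPW} develops a theory of \emph{special} pregaps of convex sets,
converts a gap of $\CL(T)$ into a directed special one, and then builds by
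recursion two sequences satisfying an embedding criterion that goes back to
Pouzet and Rival \cite{PR}. We separate an arbitrary pregap directly
(Lemma \ref{lem:complete}). We keep from \cite{DLPW} the ideal and the filter
attached to a pregap, and the idea of finding a common element between a join
and a meet. One maximal set of pairs replaces the special pregaps, the
reduction and the recursion.

In Main Theorem \ref{thm:2} it is $(iv)\Rightarrow(i)$. The proof in
\cite{DLPW} invokes the theorem of Abraham, Bonnet, Cummings, D\v{z}amonja and
Thompson \cite{ABCDT}, which generates the posets with no infinite antichain
from chains, well-quasi-orders and their duals by lexicographic sums and
augmentations. It then checks CLSP for each kind of generator and each
operation. We use no structure theory, and define the selection by one rule
valid for all $P$ (Lemma \ref{lem:selection}).

The ingredients of this rule have precedents. Selecting by means of a well
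ordering is the method of Duffus, Rival and Simonovits \cite{DRS} for chains;
for selections in sublattices of finite products of chains, see Kukushkin
\cite{kukushkin}. The order we put on antichains is the Kleene--Brouwer order.
Inequality \eqref{eq:super} below is the one behind Dilworth's lattice of
antichains of maximum size \cite{dilworth}. Comparing maximizers by means of
such an inequality is the method of Topkis \cite{topkis}.

A third result of \cite{DLPW} concerns arbitrary posets. Say that $P$ has
RFPP, resp.\ CFPP, if each order preserving map from $P$ to its nonempty
subsets, resp.\ nonempty convex subsets, has a fixed point.

\begin{maintheorem}\label{thm:3}
The posets with RFPP are exactly the posets with CFPP in which the chain $\Z$
does not embed. Thus the two properties agree on finite posets.
\end{maintheorem}

After some preliminaries, we prove Main Theorem \ref{thm:3} in Section
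\ref{subsets} and Main Theorems \ref{thm:1} and \ref{thm:2} in Section
\ref{sublattices}. Section \ref{conclusion} is not needed for these proofs.
There we show that CLFPP is equivalent to the conditions of Main Theorem
\ref{thm:1}, as conjectured in \cite{DLPW}, and that these conditions do not
imply CLSP.

\section{Preliminaries}

We work in ZFC, and write $f[X]$ for the image of a set $X$ under a map $f$.
Let $X$ be a subset of a poset $P$. We denote by $\dn X$ and $\up X$ the
initial and final segments generated by $X$, and by $\max X$ the set, possibly
empty, of maximal elements of $X$. Thus $X\leq Y$ means that $X\subseteq\dn Y$
and $Y\subseteq\up X$. The \emph{convex envelope} of $X$ is
$\Conv(X):=\dn X\cap\up X$, and $X$ is \emph{convex} if $X=\Conv(X)$. Since
$X$ and $\Conv(X)$ generate the same initial and final segments, $X\leq Y$
implies $\Conv(X)\leq\Conv(Y)$.

A \emph{pregap} of $P$ is a pair $(A,B)$ of subsets with $a\leq b$ for all
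$a\in A$, $b\in B$. An element $c$ \emph{separates} it if $a\leq c\leq b$ for
all such $a,b$. A poset is a complete lattice if and only if each of its
pregaps is separated: to get the join of $A$, take for $B$ the set of its
upper bounds.

A poset $R$ is a \emph{retract} of $P$ if $r\circ s=1_R$ for some order
preserving maps $s:R\to P$ and $r:P\to R$. A \emph{lattice quotient} is the
image of a lattice under a lattice homomorphism. An \emph{ideal} of a lattice
is a nonempty initial segment closed under $\vee$, and \emph{filters} are
defined dually. The following facts are immediate from the definitions.

\begin{fact}\label{fact:basic}
Let $T$ be a lattice.
\begin{enumerate}[(a)]
\item If an ideal $I$ meets a filter $F$, then $I\cap F\in\CL(T)$.
\item If a nonempty $X\subseteq T$ is up-directed and down-directed, for
instance a sublattice, then $\dn X$ is an ideal, $\up X$ is a filter, and
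$\Conv(X)\in\CL(T)$.
\item If $S\leq S'$ in $\CL(T)$, $x\in S$ and $y\in S'$, then
$x\wedge y\in S$ and $x\vee y\in S'$.
\end{enumerate}
\end{fact}

For (c), note that $x$ and $y$ lie in the ideal $\dn S'$, so that
$x\vee y\in\dn S'\cap\up S'=S'$; the meet is dual.

We detect copies of $\Pw$ by the configuration familiar from the standard
examples of dimension theory.

\begin{definition}
A set $M\subseteq T\times T$ is \emph{standard} if $y\not\leq x$ for each
$(y,x)\in M$, while $y\leq x'$ whenever $(y,x)$ and $(y',x')$ are distinct
members of $M$.
\end{definition}

\begin{fact}\label{fact:standard}
The poset $\Pw$ embeds into a complete lattice $T$ if and only if $T$ has an
infinite standard set.
\end{fact}

\begin{proof}
If $s$ is an embedding, the pairs $(s(\{n\}),s(\omega\setminus\{n\}))$ form an
infinite standard set. Conversely, given distinct members $(y_n,x_n)$,
$n<\omega$, of a standard set, put $s(N):=\bigvee_{n\in N}y_n$. This map is
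order preserving. If $n\in N\setminus N'$, then $y_n\leq s(N)$ and
$s(N')\leq x_n$, so $s(N)\not\leq s(N')$.
\end{proof}

The only result we quote in proving the main theorems is the following one. It
serves for two easy implications of Main Theorem \ref{thm:2}.

\begin{theorem}[Tarski \cite{tarski}, Davis \cite{davis}]\label{thm:TD}
A lattice is complete if and only if each of its order preserving self-maps
has a fixed point.
\end{theorem}

\section{Convex subsets of a poset}\label{subsets}

The first half of the next proof avoids the maximal chains and retractions
used in \cite{DLPW}. The second half is the argument given there, which
follows Walker \cite{walker}.

\begin{proof}[Proof of Main Theorem \ref{thm:3}]
Clearly RFPP implies CFPP. If $Z\subseteq P$ is a copy of $\Z$, put
$f(x):=Z\setminus\{x\}$ for all $x\in P$. Then $f(x)\leq f(y)$ for all $x,y$,
and $f$ has no fixed point. So RFPP fails.

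Conversely, let $P$ have CFPP and let $f$ witness the failure of RFPP. CFPP,
applied to $\Conv\circ f$, gives some $x\in\up f(x)\cap\dn f(x)$. Whenever
$y\in\up f(y)$, there is $y'\in f(y)$ with $y'<y$, and then
$y'\in\up f(y')$. Hence a strictly decreasing infinite sequence starts at $x$.
Dually, so does a strictly increasing one. Together they form a copy of $\Z$.
\end{proof}

\section{Convex sublattices of a lattice}\label{sublattices}

We begin with the substantial implication of Main Theorem \ref{thm:1}.

\begin{lemma}\label{lem:complete}
If $T$ is a complete lattice with no infinite standard set, then $\CL(T)$ is a
complete lattice.
\end{lemma}

\begin{proof}
Let $(\mathcal A,\mathcal B)$ be a pregap of $\CL(T)$. Consider the ideal and
the filter
\[
I:=\bigcap_{B\in\mathcal B}\dn B,\qquad F:=\bigcap_{A\in\mathcal A}\up A,
\]
the intersection of an empty family being $T$. Each $A\in\mathcal A$ is
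contained in $I$, and each $B\in\mathcal B$ in $F$. By Zorn's lemma,
$I\times F$ has a maximal standard subset $M$. Since $M$ is finite,
\[
a:=\bigvee_{(y,x)\in M}y\ \in I\qquad\text{and}\qquad
b:=\bigwedge_{(y,x)\in M}x\ \in F.
\]
If $y\in I\cap\dn b$ and $x\in F\cap\up a$, then $y\leq x$. Indeed, otherwise
$M\cup\{(y,x)\}$ is standard, so $(y,x)\in M$ by maximality, and
$y\leq b\leq x$ after all. Thus $d:=\bigvee(I\cap\dn b)$ separates
$(I\cap\dn b,\,F\cap\up a)$.

Each $A\in\mathcal A$ meets $I\cap\dn b$, because $b\in\up A$; hence $d\in F$.
Each $B\in\mathcal B$ meets $F\cap\up a$, because $a\in\dn B$; hence $d\in I$.
So $C:=I\cap F$ belongs to $\CL(T)$. For $A\in\mathcal A$ we have
$C\subseteq\up A$, and $y\leq y\vee d\in C$ for all $y\in A$. Thus $A\leq C$.
Dually, $C\leq B$ for all $B\in\mathcal B$.
\end{proof}

The next lemma deals with retracts and quotients at once. It condenses the
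constructions used for that purpose in \cite{DLPW}.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a lattice quotient of a retract of a lattice $T$. There are order
preserving maps $\sigma:Q\to\CL(T)$ and $\rho:T\to Q$ such that $\rho(x)=u$
whenever $x\in\sigma(u)$.
\end{lemma}

\begin{proof}
Let $R$ be a retract of $T$ via $s$ and $r$, and let $q:R\to Q$ be a
surjective homomorphism. Put $\rho:=q\circ r$ and
$\sigma(u):=\Conv(s[q^{-1}(u)])$. As $q^{-1}(u)$ is a sublattice, its image
under $s$ is directed both ways, so $\sigma(u)\in\CL(T)$. The order preserving
map $\rho$ equals $u$ on this image, hence on $\sigma(u)$. If
$q(x)=u\leq v=q(y)$, then $q(x\wedge y)=u$ and $q(x\vee y)=v$. Thus $u\leq v$
implies $q^{-1}(u)\leq q^{-1}(v)$, and so $\sigma(u)\leq\sigma(v)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:1}}

$(i)\Rightarrow(ii)$. Let $Q,\sigma,\rho$ be as in Lemma \ref{lem:transfer},
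and let $(A,B)$ be a pregap of $Q$. Take $C\in\CL(T)$ separating
$(\sigma[A],\sigma[B])$, and $c\in C$. For $u\in A$ and $v\in B$ we have
$c\in\up\sigma(u)\cap\dn\sigma(v)$, whence $u\leq\rho(c)\leq v$.

\medskip
\noindent$(ii)\Rightarrow(iii)$. The identity maps show that $T$ is complete.
An embedding $s:\Pw\to T$ would make $\Pw$ a retract of $T$, with
$r(x):=\{n:s(\{n\})\leq x\}$. But the quotient of $\Pw$ modulo finite sets is
not complete. Indeed, split $\omega$ into infinite sets $N_k$, $k<\omega$. If
$X$ is an upper bound of the $N_k$ modulo finite sets, then deleting from $X$
one point of each $X\cap N_k$ gives a strictly smaller one.

\medskip
\noindent$(iii)\Rightarrow(i)$. Combine Fact \ref{fact:standard} and Lemma
\ref{lem:complete}. \qed

\subsection{Lexicographic selection and a proof of Main Theorem \ref{thm:2}}

\begin{lemma}\label{lem:selection}
If all antichains of a poset $P$ are finite, then $\mathcal I(P)$ has CLSP.
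\end{lemma}

\begin{proof}
Fix any well ordering of the set $P$; the words \emph{first}, \emph{earlier}
and \emph{last} refer to it. For $g,h\in\Z^P$, write $g<_{\lex}h$ if $g\neq h$
and $g(p)<h(p)$ at the first $p$ where they differ. This is a total order
which is compatible with addition and extends the pointwise order. For
$X\in\mathcal I(P)$, let $\mu_X\in\Z^P$ be the characteristic function of the
antichain $\max X$.

\begin{claim}\label{claim:max}
Each nonempty $S\subseteq\mathcal I(P)$ has a member $X$ for which $\mu_X$ is
lexicographically largest.
\end{claim}

Define $K\subseteq P$ along the well ordering: put $p$ in $K$ if, for some
$X\in S$, the set $\max X$ contains $p$ and all earlier elements of $K$. Then
$K$ is an antichain, so it is finite. Hence $K\subseteq\max X$ for some
$X\in S$: take the witness for the last element of $K$, or any member of $S$
if $K$ is empty. Suppose that $Y\in S$ and $\mu_X<_{\lex}\mu_Y$, with first
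difference at $p$. Then $\max Y$ contains $p$ and all earlier elements of $K$.
So $p\in K\subseteq\max X$, although $\mu_X(p)=0$. This proves the claim.

\medskip
For $S\in\CL(\mathcal I(P))$, let $\varphi(S)\in S$ be given by Claim
\ref{claim:max}.

\begin{claim}
The map $\varphi$ is order preserving.
\end{claim}

For any initial segments $X$ and $Y$ we have, pointwise,
\begin{equation}\label{eq:super}
\mu_X+\mu_Y\leq\mu_{X\cap Y}+\mu_{X\cup Y}.
\end{equation}
Indeed, an element maximal in both $X$ and $Y$ is maximal in both $X\cap Y$
and $X\cup Y$. An element maximal in only one of them, say $X$, is maximal in
$X\cap Y$ if it lies in $Y$, and in $X\cup Y$ if it does not.

Now let $S\leq S'$, $X:=\varphi(S)$ and $Y:=\varphi(S')$. By Fact
\ref{fact:basic}(c), $X\cap Y\in S$ and $X\cup Y\in S'$. Hence
\[
\mu_{X\cap Y}\leq_{\lex}\mu_X\qquad\text{and}\qquad
\mu_{X\cup Y}\leq_{\lex}\mu_Y .
\]
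By \eqref{eq:super}, neither inequality is strict. In particular,
$\max Y=\max(X\cup Y)$.

Suppose that $p\in X\setminus Y$, and put $Z:=Y\cup\dn p$. Since
$Y\subseteq Z\subseteq X\cup Y$, we have $Z\in S'$ by convexity, and
$\max Y\subseteq\max Z$. Moreover $p\in\max Z$, since no element of $Y$ is
above $p$. Thus $\mu_Y<_{\lex}\mu_Z$, contrary to the choice of $Y$. Therefore
$X\subseteq Y$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:2}]
Let $T:=\mathcal I(P)$, a complete lattice.

$(i)\Rightarrow(ii)$. Let $\varphi$ witness CLSP and let $f:T\to\CL(T)$ be
order preserving. Theorem \ref{thm:TD} gives $x$ with
$x=\varphi(f(x))\in f(x)$.

$(ii)\Rightarrow(iii)$. This holds for any lattice $T$. Let $Q,\sigma,\rho$ be
as in Lemma \ref{lem:transfer}, and let $g:Q\to Q$ be order preserving. CLFPP
gives $x\in\sigma(g(\rho(x)))$, so $\rho(x)=g(\rho(x))$. By Theorem
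\ref{thm:TD}, $Q$ is complete. By Main Theorem \ref{thm:1}, so is $\CL(T)$.

$(iii)\Rightarrow(iv)$. If $N$ is a countably infinite antichain of $P$, then
$X\mapsto\dn X$ embeds the power set of $N$ into $T$. Apply Main Theorem
\ref{thm:1}.

$(iv)\Rightarrow(i)$. This is Lemma \ref{lem:selection}.
\end{proof}

\section{Conclusion and further results}\label{conclusion}

For a complete lattice $T$, the proofs above show that CLSP implies CLFPP, and
that CLFPP implies the completeness of $\CL(T)$. We end by examining the
converses. The second converse is proposed as a conjecture in the introduction
of \cite{DLPW}, and we know of no earlier proof. It follows by combining
standard sets with Tarski's argument \cite{tarski}. In contrast with Zhou's
fixed point theorem \cite{zhou}, no completeness is required of the values of
the map.

\begin{theorem}\label{thm:fpp}
A lattice $T$ has CLFPP if and only if $\CL(T)$ is complete.
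\end{theorem}

\begin{proof}
Necessity was shown in the proof of Main Theorem \ref{thm:2}. For sufficiency,
let $T$ be complete and let $f:T\to\CL(T)$ be order preserving with no fixed
point. By Main Theorem \ref{thm:1} and Fact \ref{fact:standard}, it is enough
to find an infinite standard set.

Let $U:=\{u\in T:u\in\dn f(u)\}$. We define pairs $(y_n,x_n)$ by recursion.
With the notation
\begin{align*}
a_n&:=\bigvee_{k<n}y_k, & Y_n&:=\{y\in T: y\leq b_n,\ a_n\vee y\in U\},\\
b_n&:=\bigwedge_{k<n}x_k, & e_n&:=a_n\vee\bigvee Y_n,
\end{align*}
we require that
\[
a_n\leq x_n\in f(e_n),\qquad y_n\in Y_n,\qquad y_n\not\leq x_n .
\]
These pairs will form an infinite standard set, since for $k<n$ we have
$y_k\leq a_n\leq x_n$ and $y_n\leq b_n\leq x_k$.

Suppose the pairs are defined for $k<n$. We have $a_n\in U$, because $a_0$ is
the least element of $T$, and $y_{n-1}\in Y_{n-1}$ if $n>0$. So
$a_n\in\dn f(a_n)\subseteq\dn f(e_n)$, and we may choose $x_n\in f(e_n)$ above
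$a_n$.

For $k<n$ we have $a_{k+1}\leq e_k$, and $y\in Y_{k+1}$ implies
$y_k\vee y\in Y_k$; hence $e_{k+1}\leq e_k$. Consequently each $x_k$ with
$k<n$ lies in the filter $\up f(e_n)$, and so does $b_n$. Choose $z\in f(e_n)$
below $b_n$.

Assume that $x_n$ is an upper bound of $Y_n$, so that $e_n\leq x_n$. Put
$y:=z\vee\bigvee Y_n$. Then $y\leq b_n$. As $e_n$ and $z$ lie in the ideal
$\dn f(e_n)$,
\[
a_n\vee y=e_n\vee z\in\dn f(e_n)\subseteq\dn f(e_n\vee z).
\]
Thus $y\in Y_n$, and so $z\leq e_n\leq x_n$. By convexity $e_n\in f(e_n)$, a
contradiction. Hence we may choose $y_n\in Y_n$ with $y_n\not\leq x_n$.
\end{proof}

This also answers the question on products asked in \cite{DLPW}.

\begin{corollary}
A product of two lattices with CLFPP has CLFPP.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fpp}, Main Theorem \ref{thm:1} and Fact
\ref{fact:standard}, a lattice has CLFPP exactly when it is complete and has
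no infinite standard set. Completeness passes to the product. In an infinite
standard set of the product, infinitely many of the relations $y\not\leq x$
are witnessed in the same coordinate. These pairs project to an infinite
standard set of that factor.
\end{proof}

The first converse is false. In particular, Main Theorem \ref{thm:1} cannot be
obtained by extending Lemma \ref{lem:selection} to all complete lattices
without a copy of $\Pw$.

\begin{example}
Let $R_g$, for $g\in\Z^\omega$, be infinite subsets of $\omega$ with pairwise
finite intersections. (Identify $\omega$ with the binary tree and use its
branches.) Let $E$ be the union of disjoint copies $E_i:=\{i\}\times\Z$ of the
chain $\Z$, where $i$ ranges over $\omega\cup\Z^\omega$. The only
comparabilities between different copies are
\[
(n,k)<(g,m)\quad\text{when}\quad n\in R_g\ \text{ and }\ k+n-g(n)\leq m.
\]
Let $T$ be the MacNeille completion of $E$. It is a complete lattice
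containing the poset $E$, and each of its elements is both a join and a meet
of elements of $E$.
\end{example}

\begin{claim}
The lattice $T$ has CLFPP but not CLSP.
\end{claim}

\begin{proof}
Suppose that distinct pairs $(y_n,x_n)$, $n<\omega$, form a standard set.
Lowering $y_n$ and raising $x_n$, we may take them in $E$. The $y_n$ are
pairwise incomparable, so they lie in distinct chains $E_i$, and likewise for
the $x_n$. Since $x_0$ and $x_1$ are above all $y_n$ with $n\geq2$, we must
have $x_0\in E_g$ and $x_1\in E_h$ for distinct $g,h\in\Z^\omega$ with
$R_g\cap R_h$ infinite. This is impossible, so $T$ has CLFPP.

Let $S_i\in\CL(T)$ be the convex envelope of $E_i$ in $T$. Then $S_n\leq S_g$
whenever $n\in R_g$. Suppose that $\varphi$ witnesses CLSP. Choose
$g\in\Z^\omega$ with $(n,g(n))\leq\varphi(S_n)$ for all $n$, and then $m$ with
$\varphi(S_g)\leq(g,m)$. For each $n\in R_g$ we get $(n,g(n))\leq(g,m)$, that
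is, $n\leq m$. But $R_g$ is infinite.
\end{proof}

Between this example and Lemma \ref{lem:selection} lies a case that we leave
open.

\begin{problem}
Does every distributive lattice with CLFPP have CLSP?
\end{problem}

\end{document}
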